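\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{paralist,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bHom}{\overline{\Hom}}
\newcommand{\bEnd}{\overline{\End}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Tame blocks of infinitesimal group schemes and of reduced enveloping algebras}
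\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} The tame blocks of infinitesimal group schemes of odd characteristic have been described when the principal block is tame, and in various cases coming from algebraic groups. We treat arbitrary groups and arbitrary blocks. A block which has a non-periodic module is shown to be tame if and only if it is biserial. For restricted Lie algebras, no hypothesis on periodicity is needed: every tame block of a reduced enveloping algebra $U_\chi(\g)$ is Morita equivalent to one of an explicit family of Brauer graph algebras $\Lambda(n,r,s)$ depending on three integers. The proof attaches projective curves to a tame block and determines their singular points by counting orbits on flag varieties.
\end{abstract}

\section*{Introduction}
Let $\G$ be an infinitesimal group scheme over an algebraically closed field $k$ of characteristic $p\geq3$, and let $B$ be a block of its group algebra $k\G$. One can only hope to list the indecomposable $B$-modules if $B$ is representation-finite or tame. For instance, the Auslander-Reiten quivers of the infinitesimal Schur algebras $S_d(G_1T)$, $G=\mathrm{GL}_2$, are computed in \cite{Dre} from Premet's list \cite{Pre} of indecomposables for the tame blocks of $U_0(\mathfrak{sl}_2)$. It is a basic problem to find all blocks which are accessible in this way.

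For finite groups, the algebras that can occur as tame blocks were described by Erdmann \cite{Erd1}. For infinitesimal groups there is no comparable theory of defect groups, and the known results draw on the structure of the group. Farnsteiner, Voigt and Skowro\'nski determined the groups whose \emph{principal} block is tame and showed that this block is then special biserial \cite{FV,FS1,FS2,FS3}. Gordon and Premet \cite{GP} found the tame blocks of the reduced enveloping algebras $U_\chi(\g)$ for Lie algebras of reductive groups, under the standard hypotheses. For Lie algebras of Cartan type, the representation type of the blocks is the subject of \cite[Problem 8]{BF}. For a general restricted Lie algebra, the representation-finite blocks are known to be Nakayama algebras \cite{Far1}, but we know of no description of the tame ones.

We give such a description. For positive integers $n,r,s$ with $nr,ns\geq2$, consider the quiver with vertex set $\Z/n$ and arrows $\alpha_i:i\to i+1$, $\beta_i:i+1\to i$. Put $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$, and let $\Lambda(n,r,s)$ be the path algebra modulo the relations
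\[
\alpha\beta=\beta\alpha=0,\qquad \alpha^{nr}=\beta^{ns}.
\]
The tame blocks of $U_0(\mathfrak{sl}_2)$ have basic algebra $\Lambda(2,1,1)$. We prove that \emph{for every restricted Lie algebra $\g$ and every $\chi\in\g^*$, a block of $U_\chi(\g)$ is tame if and only if it is Morita equivalent to some $\Lambda(n,r,s)$} (Theorem \ref{thm:lie}). This is deduced from a result valid in every height: \emph{a block of an infinitesimal group scheme which has a non-periodic module is tame if and only if it is biserial} (Theorem \ref{thm:main}). We do not settle whether a block all of whose modules are periodic can be tame in height at least two, nor which triples $(n,r,s)$ occur.

No structure theory of $\G$ or $\g$ is used. We regard modules as vector bundles over a sheaf of orders on $\PP^1$ and play a theorem of Crawley-Boevey \cite{CB1} against Tate duality. The duality in Section 1 is a variant of the local duality of \cite{BIKP}. That mild representation type should force nodal singularities is familiar from \cite{DG,BD}. The periodic modules of Section 4 are analogues of the cokernels of irreducible maps in \cite{Erd2}, and we use them as in Green's walk around a Brauer tree \cite{Gre}.

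In the first section, we set up the sheaves and their duality. In Section 2, we show that a tame block is generically semisimple, which produces a finite set of curves. Section 3 determines the local structure at the points of these curves. In Section 4, we apply this to simple modules and obtain biseriality. Section 5 contains the classification for reduced enveloping algebras.

\section{Cohomology sheaves and Tate duality}
In this section, we attach a coherent sheaf on $\PP^1$ to any two $B$-modules. Modules are finite-dimensional unless stated otherwise, and tame algebras are understood to be representation-infinite. By a non-periodic module we mean a non-projective indecomposable module which is not $\Omega$-periodic. \emph{Up to Theorem \ref{thm:main}, we assume that $B$ is tame and has a non-periodic module.}

Let $\T$ be the stable module category of $B$, with shift $[1]=\Omega^{-1}$. We write $\Hom$ for stable morphisms, also between infinite-dimensional modules. The Nakayama functor $\nu$ is the tensor product with a one-dimensional module, and $\tau=\nu\Omega^2$. For $M\in\T$ and any module $Y$, Tate duality (see \cite{BIKP}) gives a natural isomorphism
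\begin{equation}\label{eq:tate}
\Hom(Y,\tau M[1])\cong\Hom(M,Y)^*,\qquad g\mapsto \bigl(f\mapsto\Tr_M(gf)\bigr).
\end{equation}

Let $N=p^h$, where $h$ is the height of $\G$, so that $\nu^N\cong\mathrm{id}$. What matters below is that $N$ is odd. By \cite[1.5]{FSu}, each $\Ext^*(M,M')$ is finite over a subalgebra of $H^*(\G,k)$ generated by elements whose degrees divide $2N$. The support variety of a tame block has dimension at most $2$ by \cite{Far2}, and equality holds because $B$ has a non-periodic module. Taking powers and using Noether normalization, we find $x_0,x_1\in H^{2N}(\G,k)$ such that $\Ext^*(M,M')$ is finite over $R=k[x_0,x_1]$ for all $M,M'\in\T$. We give $x_0,x_1$ degree one and put $M(1)=M[2N]\cong\tau^{-N}M$.

Let $\HH(M,M')$ be the coherent sheaf on $\PP^1=\mathrm{Proj}\,R$ defined by $\bigoplus_m\Hom(M,M'(m))$. Composition is $\mathcal O_{\PP^1}$-bilinear, and triangles give long exact sequences. The \emph{support} of $M$ is that of $\HH(M,M)$. It is finite if and only if $M$ is a sum of periodic modules. The Mayer-Vietoris triangle for the localizations at $x_0$ and $x_1$ (see \cite[Section 7]{BIK}) yields a natural exact sequence
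\begin{equation}\label{eq:mv}
0\to H^1(\HH(M,M'[-1]))\to\Hom(M,M')\to H^0(\HH(M,M'))\to0 .
\end{equation}
In particular, a module with finite support is a direct sum of modules supported at single points.

We denote by $\A(M,M')$ the vector bundle $\HH(M,M')/\text{torsion}$ and by $\omega$ the canonical sheaf of $\PP^1$. By \eqref{eq:mv}, the map $\Hom(M,M')\to H^0(\A(M,M'))$ is surjective. The restriction of $\Tr_M$ to $H^1(\HH(M,\tau M))$ corresponds under Serre duality to a morphism $t_M:\HH(M,\tau M)\to\omega$. Naturality of \eqref{eq:tate} in $M$ gives $t_M(gf)=t_{M'}(\tau(f)g)$ for local sections $f$ of $\HH(M,M')$ and $g$ of $\HH(M',\tau M)$.

\begin{lemma}\label{lem:dual}
The pairing $\A(M,M')\times\A(M',\tau M)\to\omega$, $(f,g)\mapsto t_M(gf)$, is perfect.
\end{lemma}
\begin{proof}
For every $m$, the space $H^1(\HH(M,M')(-m))$ embeds into $\Hom(M,M'(-m)[1])$. By \eqref{eq:tate}, every linear form on it is given by pairing with some $g:M'(-m)\to\tau M$. Under Serre duality, this form is the morphism $t_M(g\circ-):\HH(M,M')(-m)\to\omega$. Hence $\A(M',\tau M)\to\A(M,M')^\vee\otimes\omega$ is surjective on sections in every twist, and is therefore surjective. Applying this twice, we get
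\[
\mathrm{rk}\,\A(M,M')\leq\mathrm{rk}\,\A(M',\tau M)\leq\mathrm{rk}\,\A(\tau M,\tau M')=\mathrm{rk}\,\A(M,M').
\]
So the surjection is an isomorphism.
\end{proof}

\section{The curves of a tame block}
In this section, we examine the generic stalks of these sheaves. By \cite[Theorem D]{CB1}, in each dimension all but finitely many indecomposable modules $X$ over a tame algebra satisfy $\tau X\cong X$. The exceptional ones form a constructible subset of the module variety, so this property is preserved when $k$ is replaced by an algebraically closed extension field. Conversely, being biserial and having a given basic algebra descend from such a field to $k$ by the Nullstellensatz. We may therefore assume that $k$ is uncountable. Since $\tau^N\cong\Omega^{2N}$, we have:
\begin{equation}\label{eq:count}
\text{There are only countably many non-periodic $B$-modules.}
\end{equation}
This is the only further use of tameness.

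For $M\in\T$, put $\A=\A(M,M)$ and let $A$ be its generic stalk, an algebra over $F=k(x_0/x_1)$.

\begin{lemma}\label{lem:cosets}
Let $x\in\PP^1$ and $\mathbb A=\PP^1\setminus\{x\}$. Then $\A(\mathbb A)^\times\backslash A^\times/\A_x^\times$ is countable.
\end{lemma}
\begin{proof}
Multiplication by a uniformizer at $x$ permutes the double cosets, so it suffices to consider $g\in A^\times\cap\A_x$. Write $g=u/q$, where $u:M(-e)\to M$ and $q\in R$ is a form of degree $e$ with $q(x)\neq0$. The cone of $u$ has finite support. Write it as $W\oplus W'$ with $W$ supported at $x$ and $W'$ supported on $\mathbb A$. By the octahedral axiom, $u$ factors as
\[
M(-e)\xrightarrow{u'}X_g\xrightarrow{u''}M,
\]
where $u'$ has cone $W'$ and $u''$ has cone $W$. Thus $u''$ is invertible over $\mathbb A$ and $u'/q$ is invertible at $x$.

If $X_g$ and $X_{\tilde g}$ agree up to periodic summands, then $\A(X_g,X_{\tilde g})$ has an invertible global section $\phi$, and
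\[
\tilde g=(\tilde u''\phi\, u''^{-1})\;g\;\bigl((u'/q)^{-1}\phi^{-1}(\tilde u'/\tilde q)\bigr)
\]
lies in the double coset of $g$. Now apply \eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:ss}
The algebra $A$ is semisimple.
\end{proposition}
\begin{proof}
Suppose that $J=\Rad A\neq0$. Put $\overline\A=\A/(\A\cap J)$ and let $\mathcal N\neq0$ be the image of $\A\cap J$ in $J/J^2$. Let $\varpi\in F$ be a uniformizer at $x$, and choose $d$ so large that $H^0(\overline\A(-dx))=0$. We apply \ref{lem:cosets} to $M\oplus M$ and the matrices $g_a=\left(\begin{smallmatrix}\varpi^d&a\\0&1\end{smallmatrix}\right)$ with $a\in J$.

If $ug_a=g_{a'}u'$ with $u\in\mathrm{GL}_2(\A(\mathbb A))$ and $u'\in\mathrm{GL}_2(\A_x)$, then
\[
u_{11}\varpi^d=\varpi^du'_{11}+a'u'_{21},\qquad u_{21}a+u_{22}=u'_{22},\qquad u_{11}a+u_{12}=\varpi^du'_{12}+a'u'_{22}.
\]
Modulo $J$, the last equation exhibits $u_{12}$ as a global section of $\overline\A(-dx)$. Hence $u_{12},u'_{12}\in J$. The first two equations then show that $u_{11}$ and $u'_{22}$ define units of $H^0(\overline\A)$. Modulo $J^2$, the last equation says that the classes of $a$ and $a'$ in
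\[
H^1(\mathcal N(-dx))=(J/J^2)\big/\bigl(\mathcal N(\mathbb A)+\varpi^d\mathcal N_x\bigr)
\]
lie in the same orbit of $H^0(\overline\A)^\times\times H^0(\overline\A)^\times$. The dimension of this space grows with $d$, while that of the group is fixed. For large $d$ there are thus uncountably many orbits, contradicting \ref{lem:cosets}.
\end{proof}

Consider the category whose objects are those of $\T$ and whose morphisms are the generic stalks of the $\HH(M,M')$. By \ref{prop:ss}, its idempotent completion is semisimple. It has finitely many simple objects $G_i$, since each is a summand of a shift of a simple module. By Tsen's theorem, $K_i=\End(G_i)$ is a field. It is the function field of a smooth projective curve $C_i$, finite over $\PP^1$. Put $V_i(M)=\Hom(G_i,M)$.

We identify $\Hom_F(K_i,\omega_{\mathrm{gen}})$ with the space $\Delta_i$ of rational differentials on $C_i$ in the usual way, which is compatible with residues. Then \ref{lem:dual} gives isomorphisms
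\begin{equation}\label{eq:tau}
V_i(\tau M)\cong V_i(M)\otimes_{K_i}\Delta_i,
\end{equation}
natural in $M$, under which $t_M$ is induced by the traces of matrices. We treat them as identifications. A generic morphism $\tau^aM\to M'$ is thus a family of matrices with entries in $\Delta_i^{-a}$, and $\tau$ does not change these matrices. A nonzero linear form $\zeta\in R$ is a natural transformation $\tau^N\to\mathrm{id}$, so it acts on $V_i$ by a nonzero element of $\Delta_i^{-N}$.

\section{Local objects}
In this section, we fix a closed point $y\in\PP^1$ and linear forms $\pi,\zeta\in R$ with $\pi(y)=0\neq\zeta(y)$. Let $\Gamma_yM$ be the homotopy colimit of the fibres of the maps $\pi^m:M\to M(m)$. It is in general infinite-dimensional. The functor $\Gamma_y$ is exact and fixes the modules supported at $y$ (see \cite{BIK}). By the Milnor sequence, $\Hom(\Gamma_yM,\Gamma_yM')$ is the completed stalk of $\HH(M,M')$ at $y$.

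We call the direct summands of the $\Gamma_yM$ \emph{local objects}. They satisfy the Krull-Schmidt theorem. We write $\bHom$ for morphisms between them modulo torsion. A summand of $\Gamma_yM$ which is annihilated by a power of $\pi$ is a summand of the cone of that power on $M$. Hence it is finite-dimensional and is a summand of $M$. For every other indecomposable local object, the torsion endomorphisms lie in the radical, so isomorphisms can be tested in $\bHom$.

Let $b$ run through the points of $\coprod C_i$ over $y$, and let $z$ denote a uniformizer at $b$. A local object $P$ determines vector spaces $V_b(P)$ over the completed fields $k((z))$. We put $d_b=\dim V_b(P)$ and call $\sum_bd_b$ the \emph{rank} of $P$. Then $\bHom(P,P')$ is a full lattice in $\prod_b\Hom(V_b(P),V_b(P'))$. By \ref{lem:dual},
\begin{equation}\label{eq:perp}
\bHom(P',\tau P)=\bHom(P,P')^\perp\quad\text{for the pairing }\ \textstyle\sum_b\mathrm{Res}_b\tr(g_bf_b).
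\end{equation}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:flag}
Let $P$ be a local object and let $L_b\subseteq V_b(P)$ be $k[[z]]$-lattices stable under $\bEnd(P)$. Then the image of $\bEnd(P)$ in $\prod_b\End_k(L_b/zL_b)$ has dimension at least $\frac12\sum_bd_b^2$.
\end{lemma}
\begin{proof}
Let $P$ be a summand of $\Gamma_yM$. We use the notation of Section 2, with $x\neq y$. Choose $\A$-stable vector bundles $\mathcal E_i$ on $C_i$ with generic stalks $V_i(M)$. For $g\in A^\times$, let $\mathcal E_{i,g}$ be the bundle which agrees with $\mathcal E_i$ over $\mathbb A$ and with $g\mathcal E_i$ over $x$.

Let $\mathcal F$ be a family of complete flags in the spaces $V_i(M)$. Choose $g$ preserving $\mathcal F$ and acting on the $j$-th subquotients by $\varpi^{m_j}$, where $m_1\ll m_2\ll\cdots$. Then $\mathcal F$ cuts out on each $\mathcal E_{i,g}$ a filtration by line bundles of strictly decreasing degrees. This is the Harder-Narasimhan filtration. Suppose that another family $\mathcal F'$ gives $g'=ugu'$ with $u\in\A(\mathbb A)^\times$ and $u'\in\A_x^\times$. Then $u\mathcal E_{i,g}=\mathcal E_{i,g'}$, so that $u\mathcal F=\mathcal F'$. By \ref{lem:cosets}, $\A_y^\times$ therefore has countably many orbits on families of flags.

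The unit group of $\bEnd(\Gamma_yM)$ is open in $\prod_b\mathrm{GL}(V_b(\Gamma_yM))$. By weak approximation, it has countably many orbits on families of flags in the $V_b(\Gamma_yM)$. Considering the flags which pass through the subspaces $V_b(P)$, we see that the same holds for $P$. Hence the unit group of the image in question has countably many orbits on the product of the flag varieties of the $L_b/zL_b$. Its dimension $e$ thus satisfies $e\geq\frac12\sum d_b(d_b-1)$. Applied to $P^m$, this reads $m^2e\geq\frac12\sum md_b(md_b-1)$, and we let $m\to\infty$.
\end{proof}

At $b$, the form $\zeta$ acts as $f\,(dz)^{-N}$ for some $f\in k((z))$. We put
\[
c_b=\ord(f)/N,
\]
which does not depend on the choice of $\zeta$. The denominator $n_b$ of $c_b$ is odd. We give differentials of all degrees the valuation $v(f'(dz)^a)=\ord(f')+ac_b$. Thus $v(\zeta)=0$ and $v(dz/z)=c_b-1$, and the value group is $\frac1{n_b}\Z$. A valuation on $V_b(P)$ induces valuations on the $V_b(\tau^aP)$ by \eqref{eq:tau}, and on linear maps by $v(f)=\min_{m\neq0}(v(fm)-v(m))$.

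\begin{lemma}\label{lem:val}
\begin{enumerate}[(1)]
\item For every local object $P$, there are $\frac1{n_b}\Z$-valued valuations on the spaces $V_b(P)$ such that for all $a\in\Z$
\[
\{f\mid v(f_b)>c_b-1\text{ for all }b\}\subseteq\bHom(\tau^aP,P)\subseteq\{f\mid v(f_b)\geq0\text{ for all }b\}.
\]
\item Either $c_b=1-1/n_b$ or $c_b\geq1$.
\item Each $C_i$ is rational, and $2-\sum_{b\in C_i}c_b=[K_i:F]/N$. In particular, $c_b<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_0$ be the valuation on $V_b(P)$ defined by a basis. The set $\bigcup_a\bHom(\tau^aP,P)$ of matrices is closed under products. It is bounded for $v_0$, since multiplication by $\zeta$ identifies the terms for $a$ and $a+N$. Let $v(m)$ be the minimum of $v_0(fm)$ over all $f$ in this set. This gives the second inclusion. If $v(f_b)>c_b-1$ and $g\in\bHom(P,\tau^{a+1}P)$, then the differential $\tr(g_bf_b)$ has valuation $>c_b-1$ and hence no pole. The first inclusion now follows from \eqref{eq:perp}.

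(2) Apply (1) to scalars and an object with $d_b\neq0$. No element of $\frac1{n_b}\Z$ can lie strictly between $c_b-1$ and $0$.

(3) As a rational section of the $N$-th power of the tangent bundle of $C_i$, the form $x_0$ has order $Nc_b+\ord_b(x_0/\zeta)$ at $b$. Summing over $C_i$ gives $N(2-2g_i)=N\sum c_b+[K_i:F]$, where $g_i$ is the genus. All $c_b$ are non-negative by (2), so $g_i=0$.
\end{proof}

We call $b$ \emph{regular} if $c_b<1$ and \emph{singular} otherwise. If $b$ is regular, the two bounds in \ref{lem:val}(1) agree at $b$. Hence $\bEnd(P)$ has the hereditary order $\{f_b\mid v(f_b)\geq0\}$ as a direct factor, and an indecomposable $P$ with $d_b\neq0$ has rank one. We call such a $P$ a \emph{regular object at $b$}. Applying \ref{lem:val}(1) to the sum of two of them, we see that the regular objects at $b$ form a single $\tau$-orbit of length $n_b$. The remaining indecomposable local objects of positive rank will be called \emph{nodal}.

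\begin{proposition}\label{prop:nodal}
Every singular point has $c_b=1$. A nodal object $P$ has rank two, and $\bEnd(P)=k+J$ in one of the following two ways, where $\mathfrak m=zk[[z]]$:
\begin{enumerate}[(i)]
\item $d_b=d_{b'}=1$ for two points $b,b'$, and $J=\mathfrak m\times\mathfrak m$;
\item $d_b=2$ for one point $b$, and $J=\left(\begin{smallmatrix}\mathfrak m&k[[z]]\\\mathfrak m&\mathfrak m\end{smallmatrix}\right)$.
\end{enumerate}
Put $\epsilon=(1,-1)$ in case (i) and $\epsilon=\mathrm{diag}(1,-1)$ in case (ii). Then $\epsilon\,dz/z$ is an isomorphism $P\to\tau P$.
\end{proposition}
\begin{proof}
The algebra $E=\bEnd(P)$ is local. Its image in \ref{lem:flag} can therefore be triangularized, and has dimension at most $1+\frac12\sum d_b(d_b-1)$. Hence $\sum d_b\leq2$. At each point with $d_b\neq0$ we have $1\leq c_b<2$, so that
\begin{equation}\label{eq:sandwich}
\{v\geq1\}\subseteq\bHom(\tau^aP,P)\subseteq\{v\geq0\}.
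\end{equation}

\emph{Rank one is impossible.} Suppose that $P$ has rank one, and put $n=n_b$. For each $a$, one of the inclusions in \eqref{eq:sandwich} is an equality. Call $a$ \emph{full} if it is the second one. We have $E=k[[z]]$, so $\bHom(P,\tau P)=k[[z]]dz$ by \eqref{eq:perp}. This does not contain $dz/z$, whose valuation is non-negative. Hence $-1$ is not full.

The valuation $0$ occurs precisely in the degrees $a\in n\Z$. The full elements of $n\Z$ are closed under addition and include $\pm N$, so they form a subgroup of odd index. If this subgroup is proper, it contains neither $n$ nor $2n$. We then apply \ref{lem:flag} to $P\oplus\tau^nP\oplus\tau^{2n}P$ and the lattice $\{v\geq0\}$. The image consists of diagonal matrices and has dimension $3<9/2$, a contradiction.

So all multiples of $n$ are full, and consequently $n\geq3$. No morphism has valuation $1/n$, for otherwise its powers would show that every $a$ is full. After normalizing $v$, we can choose $a$ so that the lattices $\{v\geq0\}$ of $P$, $\tau^aP$ and $\tau^{2a}P$ have generators of valuations $0$, $1/n$ and $2/n$. A morphism between two different ones of these objects which is nonzero modulo $z$ has valuation $\pm1/n$ or $\pm2/n$. Only $2/n$ is possible. The image in \ref{lem:flag} for their sum has dimension at most $4<9/2$, again a contradiction.

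\emph{Rank two.} For every stable lattice, the image of $E$ now has dimension exactly $e=\frac12\sum d_b^2$. If two points are involved, \eqref{eq:sandwich} shows that we are in case (i). Otherwise, the order $H=\{v\geq0\}$ in $\End(V_b(P))$ satisfies $zH\subseteq E\subseteq H$. If $H$ is maximal, then $E/zH$ is local of dimension two, which is case (ii). If not, $H$ has radical $J$ as in (ii), and $J^2\subseteq E\subseteq k+J$. Using the two classes of $H$-stable lattices, we see that $E\cap J$ maps onto both one-dimensional summands of $J/J^2$. So we are in case (ii), or in case
\begin{enumerate}
\item[(iii)] $E=k+k\Pi+J^2$, where $\Pi=\left(\begin{smallmatrix}0&\lambda\\ \mu z&0\end{smallmatrix}\right)$ with $\lambda,\mu\in k^\times$.
\end{enumerate}
By \eqref{eq:perp}, the space $\bHom(P,\tau P)$ equals $(k\epsilon+J)\,dz/z$ in cases (i) and (ii), and $(k\epsilon\Pi^{-1}+k\epsilon+J)\,dz/z$ in case (iii). Thus it equals $\psi E$, where $\psi=\epsilon\,dz/z$ or $\psi=\epsilon\Pi^{-1}dz/z$, respectively.

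Suppose that $\psi$ is not an isomorphism. Identifying $V_b(\tau P)$ with $V_b(P)$ by means of $\psi$, we get
\[
\bEnd(P\oplus\tau P)\subseteq\begin{pmatrix}E&\Rad E\\E&E\end{pmatrix}.
\]
The image in \ref{lem:flag} then has dimension at most $4e-1$, whereas $4e$ is required. So $\psi$ is an isomorphism, and $v(\det\psi_b)=0$. In cases (i) and (ii) this means $c_b=1$. In case (iii) it means $c_b=3/2$, which is impossible since $n_b$ is odd. Finally, every singular point has $d_b\neq0$ for some nodal object.
\end{proof}

Let $Z$ be the direct sum of the regular objects at the points over $y$, one from each isomorphism class. These are precisely the indecomposable local objects of rank one. Hence $Z\cong\tau Z\cong Z[1]$.

\begin{lemma}\label{lem:torsionfree}
The ring $\End(Z)$ is torsion-free. It is therefore a product of hereditary orders.
\end{lemma}
\begin{proof}
For a local object $X$, let $\ell(X)$ be the length of the torsion of $\Hom(Z,X)$. It is invariant under $\tau$ and $[1]$. Let $t:P'\to P$ be a torsion morphism of regular objects, with cone $X$. By \eqref{eq:mv}, $t$ is a direct summand of the image under $\Gamma_y$ of a morphism in $\T$, so $X$ is a local object.

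The objects $X$ and $P\oplus P'[1]$ have the same numbers $d_b$. Hence $X$ has a summand $\tau^aP\oplus\tau^{a'}P'[1]$, and $\ell(X)\geq\ell(P)+\ell(P')$. On the other hand, the exact sequence
\[
\Hom(Z,P')\xrightarrow{t_*}\Hom(Z,P)\to\Hom(Z,X)\to\Hom(Z,P'[1])
\]
gives $\ell(X)\leq\ell(P)-\mathrm{length}(\mathrm{im}\,t_*)+\ell(P')$. Thus $t_*=0$ and $t=0$.
\end{proof}

For a regular object $P$, the vector field $\theta=z\,\partial/\partial z$ has valuation $1/n_b$ and defines a morphism $\tau P\to P$. Let $W_l(P)$ be the cone of $\theta^l:\tau^lP\to P$, and put $U(P)=W_1(P)$. The $\End(Z)$-module $\Hom(Z,W_l(P))$ is uniserial of length $l$, with top corresponding to $P$. For $l\geq1$, the object $W_l(P)$ is annihilated by a power of $\pi$, so it is a finite-dimensional indecomposable module supported at $y$. Moreover, $U(P)[1]\cong U(P[1])$.

\begin{proposition}\label{prop:factor}
Let $Y$ be an indecomposable local object with $\Hom(Z,Y)\neq0$ or $\Hom(Y,Z)\neq0$. Then $Y$ is regular or $Y\cong W_l(P)$ for some $l$ and $P$. In the second case, there is a triangle
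\[
\tau Y\to Y\to U(P)\oplus U(\tau^lP[1])\to\tau Y[1].
\]
\end{proposition}
\begin{proof}
The $\End(Z)$-module $\Hom(Z,Y)$ is a sum of projective modules and uniserial modules of finite length. Realizing projective resolutions in $\mathrm{add}\,Z$, we obtain a sum $Y_0$ of regular objects and modules $W_l(P)$, and a morphism $Y_0\to Y$ inducing an isomorphism on $\Hom(Z,-)$. Its cone $Y_1$ satisfies $\Hom(Z,Y_1)=0$.

Let $Z'$ be the cone of $\pi$ on $Z$. It is finite-dimensional and stable under $\tau$ and $[1]$, and $\Hom(Z',Y_1)=0$. By \eqref{eq:tate}, $\Hom(Y_1,Z')=0$, and Nakayama's lemma gives $\Hom(Y_1,Z)=0$. Hence $Y\cong Y_0\oplus Y_1$. The hypothesis excludes $Y\cong Y_1$, which proves the first claim.

The octahedral axiom gives triangles $U(\tau^lP)\to W_l(\tau P)\to W_{l-1}(\tau P)$ and $W_{l-1}(\tau P)\to W_l(P)\to U(P)$. By counting lengths, their connecting morphisms vanish on $\Hom(Z,-)$. The cone of the composite $W_l(\tau P)\to W_l(P)$ is an extension of $U(P)$ by $U(\tau^lP)[1]$, whose class is the composite of these connecting morphisms. The first of them factors through $U(P)\to\tau P[1]$, and $\tau P[1]\in\mathrm{add}\,Z$. So the class is zero.
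\end{proof}

\section{Tame blocks are biserial}
In this section, we determine the structure of the injective envelopes $I(S)$ of the simple modules. By \ref{lem:val} and \ref{prop:nodal}, every nonzero $c_b$ lies in $[2/3,1]$, and the sum of the $c_b$ over a curve is less than $2$. So each $C_i\cong\PP^1$ has at most two points with $c_b>0$, and at most one singular point.

A \emph{marking} is a choice of two points on each $C_i$, including all points with $c_b>0$. We call $U(P)$ a \emph{boundary module} if $P$ is a regular object at a point belonging to some marking. The shift $[1]$ permutes the curves and preserves the numbers $c_b$, since it preserves ranks and lengths of $\tau$-orbits. The class of boundary modules is therefore stable under $\Omega^{\pm1}$, $\tau$ and $\nu$.

\begin{proposition}\label{prop:simple}
Fix a marking, and let $S$ be a non-periodic simple module. Among the indecomposable summands of the $\Gamma_yS$, $y\in\PP^1$, exactly two are regular objects at marked points. These objects $P,P'$ are not isomorphic, and there is a triangle
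\[
\tau S\to S\to U(P)\oplus U(P')\to\tau S[1].
\]
\end{proposition}
\begin{proof}
On each $C_i$, choose a coordinate $z$ such that the marked points are $0$ and $\infty$, and such that the singular point, if there is one, is $0$. Put $\theta=z\,\partial/\partial z$. Then $v(\theta)=1-c_b$ at marked points and $v(\theta)=0$ elsewhere.

Let $\A=\A(S,S)$. Each $\Gamma_yS$ is a sum of regular and nodal objects. So the completed stalks of $\A$ are products of hereditary orders $\A_b$, for $b$ regular, and of a nodal factor. Let $\mathcal L$ be the vector bundle obtained from $\A$ by multiplying the nodal factors by the direct sum of the elements $\epsilon$ of \ref{prop:nodal}. As $\epsilon^2=1$, the Euler characteristics satisfy $\chi(\mathcal L)=\chi(\A)$. By \ref{lem:val} and \ref{prop:nodal},
\[
\theta\mathcal L\subseteq\A(\tau S,S)\qquad\text{and}\qquad\theta\A(S,\tau S)\subseteq\mathcal L .
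\]
The second inclusion is an equality except at the marked regular points, where it is $\Rad\A_b\subseteq\A_b$. By \ref{lem:dual} and Serre duality, $\chi(\A(S,\tau S))=-\chi(\A)$. Hence
\[
2\chi(\A)=\sum_Pm_P^2,
\]
where $P$ runs through the regular objects at marked points and $m_P$ is the multiplicity of $P$ in the relevant $\Gamma_yS$. The right side is positive, since every curve has a marked regular point. On the other hand, $H^0(\A)$ is a quotient of $\End(S)=k$. Thus $\chi(\A)=1$ and $\sum m_P^2=2$. This proves the claim on $P,P'$ and shows that $\sum_i\dim V_i(S)\leq2$.

Next, we find a section $f\in H^0(\mathcal L)$ which is a unit of $\A_b$ for every regular $b$, and is $\epsilon$ times a unit on the nodal factors. If there is no nodal summand, take $f=1$. Otherwise there is exactly one nodal summand, and it accounts for all of $\sum_i\dim V_i(S)$. Since $\chi(\mathcal L)=1$, there is a section $f\neq0$. On the nodal summand we have $f\in k\epsilon+J$. If $f\in J$, then $f\in H^0(\A)=k$, which forces $f=0$. So $f\in k^\times\epsilon+J$. On each curve with $V_i(S)\neq0$, the determinant of $f$ is then a regular function which does not vanish at the singular point. It is a nonzero constant, and $f$ is a unit of every $\A_b$.

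Lift $\theta f$ to a morphism $\xi:\tau S\to S$. By \ref{prop:factor}, there are no morphisms between regular and nodal objects, so $\Gamma_y\xi$ is the sum of a regular and a nodal part. The nodal part is invertible by \ref{prop:nodal}. By \ref{lem:torsionfree}, the regular part is $\theta$ up to an automorphism. Hence the cone of $\xi$ has finite support and equals $U(P)\oplus U(P')$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Let $W$ be a boundary module and let $S\subseteq W$ be a simple submodule. Then $\Soc W=S$, and there are boundary modules $U,V\subseteq I(S)$ with
\[
U\cong W,\qquad U+V=\Rad I(S),\qquad U\cap V=S.
\]
\end{proposition}
\begin{proof}
Recall that a nonzero homomorphism from a simple module to a module without projective summands is stably nonzero. Let $W=U(P)$ be supported at $y$, so that $\Hom(\Gamma_yS,W)=\Hom(S,W)\neq0$.

If $S$ is non-periodic, then $P$ is a summand of $\Gamma_yS$ by \ref{prop:factor}. We apply \ref{prop:simple} to a marking which contains the point of $P$. If $S$ is periodic, then $S\cong W_l(P')$ by \ref{prop:factor}, and the defining triangle of $W_l(P')$ shows that $P\cong P'$ or $P\cong\tau^lP'[1]$. In both cases, we obtain a triangle
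\[
\tau S\to S\xrightarrow{q}W\oplus V\to\tau S[1]=\Rad I(S)
\]
with a boundary module $V$.

Applying $\Hom(S',-)$ for simple modules $S'$, we see that the socle of $W\oplus V$ embeds into $S^2$. So $\Soc W\cong S\cong\Soc V$, and by counting dimensions $q\neq0$. Since $W\oplus V$ has no projective summand, we get an exact sequence $0\to S\to W\oplus V\to\Rad I(S)\to0$. If both components of $q$ are nonzero, we take the images of $W$ and $V$. Otherwise, since $\Rad I(S)$ is indecomposable, $W$ and $V$ are $S$ and $\Rad I(S)$ in some order.
\end{proof}

Recall that an algebra is \emph{biserial} if the radical of each indecomposable projective left or right module is a sum of two uniserial modules whose intersection is simple or zero.

\begin{theorem}\label{thm:main}
Let $\G$ be an infinitesimal group scheme of characteristic $p\geq3$, and let $B$ be a block of $k\G$ which has a non-periodic module. Then $B$ is tame if and only if it is biserial.
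\end{theorem}
\begin{proof}
The block $B$ is representation-infinite, and biserial algebras are not wild by \cite{CB2}. For the converse, let $B$ be tame.

Let $W$ be a boundary module. By \ref{prop:boundary}, $\Omega W$ has a simple socle $S$, and $\Rad I(S)=U+V$ with $U\cong\Omega W$. Hence
\begin{equation}\label{eq:walk}
W\cong I(S)/U\qquad\text{and}\qquad\Rad W\cong V/S .
\end{equation}
Thus $W$ has a simple top, and $\Rad W$ is a quotient of another boundary module. By induction on $j$, the $j$-th radical layer of every boundary module is simple or zero. So boundary modules are uniserial.

Let $\mathcal S$ be the set of socles of boundary modules. Some simple module is non-periodic, so $\mathcal S\neq\emptyset$ by \ref{prop:simple}. The set $\mathcal S$ is stable under $\nu$, and by \eqref{eq:walk} it contains the top $\Soc(\nu\Omega W)$ of each boundary module $W$. As $I(S)$ is the projective cover of $\nu S$, it follows from \ref{prop:boundary} that $\mathcal S$ is closed under successors in the quiver of $B$. The quiver of a connected self-injective algebra is strongly connected. Hence $\mathcal S$ contains all simple modules, and \ref{prop:boundary} gives the required structure of the projective left modules. The same argument applies to $B^{\mathrm{op}}$, which is isomorphic to a block of $k\G$ via the antipode.
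\end{proof}

\section{The case of height one}
In this section, let $\g$ be a finite-dimensional restricted Lie algebra over $k$ and let $\chi\in\g^*$. We adjoin a central element $c$ to $\g$, put $c^{[p]}=c$, and change the $p$-map on $\g$ to $x\mapsto x^{[p]}+\chi(x)^pc$. Then $U_\chi(\g)$ is the direct factor of $U_0(\g\oplus kc)$ on which $c=1$. The blocks of $U_\chi(\g)$ are therefore blocks of an infinitesimal group scheme of height one.

\begin{theorem}\label{thm:lie}
Let $p\geq3$. A block $B$ of $U_\chi(\g)$ is tame if and only if it is Morita equivalent to $\Lambda(n,r,s)$ for some positive integers $n,r,s$ with $nr,ns\geq2$.
\end{theorem}
\begin{proof}
The algebra $\Lambda(n,r,s)$ is special biserial. The path $\alpha^{nr-1}$ starting at a vertex and the arrow $\beta$ parallel to it form a band. So $\Lambda(n,r,s)$ is tame by \cite{BR,CB2}.

Now let $B$ be tame. In height one, all Ext-modules are finite over a subalgebra generated by classes of degree $2$, see \cite[1.5]{FSu}. If $B$ had no non-periodic module, one such class would give $\Omega^2\cong\mathrm{id}$ on $\T$. Then $\tau$ would permute the simple modules, and $B$ would be a Nakayama algebra by \cite[IV.2.10]{ARS}, cf. \cite{Far1}. So the previous sections apply, with $N=p$ and $x_j=w_j^p$ for suitable classes $w_0,w_1$ of degree $2$.

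\emph{Step 1: The boundary modules at a general point.} The quotient $w_0/w_1$ defines a $p$-th root of $x_0/x_1$ in each $K_i$. By \ref{lem:val}(3), the degree $[K_i:k(w_0/w_1)]$ equals $2-\sum_{b\in C_i}c_b$. There are thus two possibilities. Either this degree is $2$ and all $c_b$ vanish on $C_i$, or it is $1$ and $C_i$ has one singular point, with $c_b=0$ elsewhere. Since $p\geq3$, for all but finitely many $y\in\PP^1$ the points over $y$ are regular and form a marking together with the singular points. We call $y$ \emph{general} if this holds and no periodic simple module is supported at $y$.

Let $y$ be general, and let $\mathcal U_y$ be the set of modules $U(P)$ supported at $y$. For $U\in\mathcal U_y$ we have $\tau U\cong U$, because $n_b=1$. We also have $\Omega^2U\cong U$, because one of the $w_j$ is invertible at $y$. Hence $\nu U\cong U$. The socle $S$ of $U$ is non-periodic. By \ref{prop:simple} and the proof of \ref{prop:boundary}, exactly one other member $\overline U$ of $\mathcal U_y$ has socle $S$, and we may fix embeddings with
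\[
\Rad I(S)=U+\overline U,\qquad U\cap\overline U=S.
\]
Both modules have length at least two.

So $\Omega$ and $U\mapsto\overline U$ are involutions of $\mathcal U_y$. As in the proof of \ref{thm:main}, the socles of the members of a non-empty subset stable under both involutions exhaust the simple modules. Hence the involutions generate a transitive group, and $\nu S\cong S$ for all simple $S$.

\emph{Step 2: Quiver and relations.} Let $\Lambda$ be the ordinary endomorphism algebra of $\bigoplus_SI(S)$. For $U\in\mathcal U_y$, use \eqref{eq:walk} to choose a homomorphism $\gamma_U:I(\Soc\Omega U)\to I(\Soc U)$ whose image is $U$ and whose kernel is the fixed submodule $\Omega U$. The $\gamma_U$ are the arrows of $\Lambda$, and
\[
\gamma_U\gamma_{\Omega U}=0 .
\]
Put $\sigma U=\overline{\Omega U}$. By \eqref{eq:walk}, the length of $U$ is constant on $\sigma$-orbits, and $\gamma_U\gamma_{\sigma U}\cdots\gamma_{\sigma^{j-1}U}$ has image $\Rad^{j-1}U$. These are the only paths of positive length which can be nonzero. At each vertex, the two maximal nonzero paths are proportional cycles. The idempotents, the non-maximal nonzero paths and one maximal path for each vertex form a basis of $\Lambda$.

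Let $\varphi$ be a linear form which is nonzero on the maximal paths and zero on the other basis elements. It is a Frobenius form. For an arrow $\gamma$, let $\gamma\rho$ be the maximal path beginning with $\gamma$, and let $\gamma'$ be the arrow such that $\rho\gamma'$ is maximal. Then $\varphi(\gamma u)=\mu_\gamma\varphi(u\gamma')$ for all $u\in\Lambda$, where $\mu_\gamma=\varphi(\gamma\rho)/\varphi(\rho\gamma')$. So $\gamma\mapsto\mu_\gamma\gamma'$ is a Nakayama automorphism, and it fixes the vertices.

The $p$-th power of this automorphism is inner. Modulo $\Rad^2\Lambda$, an inner automorphism multiplies each arrow by a quotient of two scalars attached to its endpoints. At most two arrows have the same endpoints and $p$ is odd, so $\gamma'=\gamma$. Moreover, the product of the $\mu_\gamma$ along any oriented cycle is a $p$-th root of unity, and hence is $1$. Rescaling $\varphi$ at the vertices, we may therefore assume that
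\begin{equation}\label{eq:sym}
\varphi(\gamma\rho)=\varphi(\rho\gamma)\neq0\qquad\text{for every maximal path }\gamma\rho .
\end{equation}

Suppose that $\Omega$ has no fixed point on $\mathcal U_y$. By transitivity, we can write $\mathcal U_y=\{U_i,\overline U_i\mid i\in\Z/n\}$ with $\Omega U_i=\overline U_{i+1}$. Put $\alpha_i=\gamma_{U_i}$ and $\beta_i=\gamma_{\overline U_{i+1}}$. Then $\alpha\beta=\beta\alpha=0$, and the $U_i$ and the $\overline U_i$ form the two $\sigma$-orbits. The maximal paths are cycles, so they have lengths $nr\geq2$ and $ns\geq2$. By \eqref{eq:sym}, $\alpha^{nr}=\lambda\beta^{ns}$ for a single scalar $\lambda\neq0$, which we make $1$ by rescaling one arrow. Comparing dimensions gives $\Lambda\cong\Lambda(n,r,s)$, and this algebra is isomorphic to its opposite.

\emph{Step 3: Fixed points can be avoided.} Suppose that $\Omega U\cong U$ for some $U\in\mathcal U_y$, and let $S=\Soc U$. Then $\gamma=\gamma_U$ is a loop with $\gamma^2=0$. For the maximal path $\gamma\rho$, we have $\gamma\rho=\rho\gamma$ by \eqref{eq:sym}. We also have $\rho^2=0$, because $\rho$ begins with $\gamma_{\overline U}$ and $\rho\gamma\neq0$. Hence $(\gamma+t\rho)(\gamma-t\rho)=0$ for all $t\in k$.

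Let $X_t\subseteq I(S)$ be the image of $\gamma+t\rho$, so that $X_0=U$. By semicontinuity of ranks, $\Omega X_t\cong X_{-t}$ for all $t$ in a Zariski neighbourhood of $0$. For such $t\neq0$, the modules $X_t$ and $X_{-t}$ are the band modules of the band formed by $\gamma$ and $\rho$, with different parameters. They are therefore not isomorphic, see \cite{BR}.

Each of these $X_t$ is supported at a single point. Let $y_0$ be one of the finitely many points which are not general, and let $S'$ be the cone on $S$ of a linear form vanishing at $y_0$. The condition $\Hom(S',X_t)=0$ is open and holds for $t=0$. As $\Hom(S,X_t)\neq0$, it implies that $X_t$ is not supported at $y_0$. So we can choose $t\neq0$ such that $X_t$ is supported at a general point $y'$.

By Step 1, $\bigoplus_{S}\Gamma_{y'}S$ is the object $Z$ of Section 3 for the point $y'$. By \ref{prop:factor}, $X_t\cong W_l(P)$, where $l=\dim\Hom(Z,X_t)$ is the length of $\Soc X_t$. Thus $l=1$, and $X_t$ and $X_{-t}$ belong to $\mathcal U_{y'}$. They are interchanged by both involutions, so $\mathcal U_{y'}=\{X_t,X_{-t}\}$. Now Step 2 applies with $y'$ in place of $y$.
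\end{proof}

In particular, the indecomposable modules of a tame block are the projective, string and band modules described in \cite{BR}. The theorem also gives tests for wildness which require no information about relations.

\begin{corollary}
Let $p\geq3$, and let $B$ be a block of $U_\chi(\g)$ which is not a Nakayama algebra. Then $B$ is wild unless all of the following hold:
\begin{enumerate}[(1)]
\item $B$ is a symmetric algebra.
\item All Cartan invariants of $B$ are equal.
\item The quiver of $B$ is the double of an oriented cycle.
\end{enumerate}
\end{corollary}
\begin{proof}
If $B$ is not wild, then it is tame, because representation-finite blocks are Nakayama algebras by the beginning of the preceding proof. The algebra $\Lambda(n,r,s)$ is symmetric and has the stated quiver, and all its Cartan invariants equal $r+s$.
\end{proof}

\end{document}
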